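# A short proof of Huang's characterizations of the Auslander condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved that, over a two-sided Noetherian ring, the Auslander condition is equivalent to thirteen other conditions on injective envelopes, flat covers and minimal resolutions. We prove this by a single cycle of implications. The new ingredient is an elementary factorization lemma, valid over every ring. It removes the transfinite induction from the proof. It also removes the appeal to Auslander's left–right symmetry theorem, which becomes a consequence.

## 1. The theorem and what is new

Rings have an identity, and modules are left modules unless stated otherwise. We write $\operatorname{fd}$ and $\operatorname{id}$ for flat and injective dimension, and give the zero module dimension $0$. The minimal injective and minimal flat resolutions are

$$0\to M\to E^0(M)\to E^1(M)\to\cdots,\qquad \cdots\to F_1(N)\to F_0(N)\to N\to 0.$$

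Thus $E^0(M)$ is the injective envelope and $F_0(N)$ is the flat cover. Consider the following conditions on a ring $R$. The first is the *Auslander condition*.

1. $\operatorname{fd}E^i({}_RR)\le i$ for all $i\ge0$.
2. $\operatorname{fd}E^i(G)\le i$ for all flat modules $G$ and all $i\ge0$.
3. $\operatorname{fd}E^i(M)\le \operatorname{fd}M+i$ for all modules $M$ and all $i\ge0$.
4. $\operatorname{fd}E^0(M)\le \operatorname{fd}M$ for all modules $M$.
5. $\operatorname{id}F_i(I)\le i$ for all injective modules $I$ and all $i\ge0$.
6. $\operatorname{id}F_i(N)\le \operatorname{id}N+i$ for all modules $N$ and all $i\ge0$.
7. $\operatorname{id}F_0(N)\le \operatorname{id}N$ for all modules $N$.

Write $(k)^{\mathrm{op}}$ for condition $(k)$ for right modules. The following is the main theorem of [H]. We use the numbering of its arXiv version.

**Theorem A** (Huang [H, Theorem 1.2]). *If $R$ is left and right Noetherian, then the fourteen conditions $(1),\dots,(7)$ and $(1)^{\mathrm{op}},\dots,(7)^{\mathrm{op}}$ are equivalent.*

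Huang also proves a one-sided refinement.

**Theorem B** (Huang [H, Theorem 4.9]). *If $R$ is left Noetherian, then*

$$(1)\Leftrightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)\ \Rightarrow\ (5)^{\mathrm{op}}\Leftrightarrow(6)^{\mathrm{op}}\Leftrightarrow(7)^{\mathrm{op}}.$$

We prove both theorems in full. We also recover the direct limit theorem [H, Theorem 1.1]. The separate result on contravariant finiteness over Artin algebras, [H, Theorem 1.3], is neither used nor reproved here.

### Previous work

Auslander proved $(1)\Leftrightarrow(1)^{\mathrm{op}}$ for two-sided Noetherian rings [FGR, Theorem 3.7]. Morita [Mo] showed that, over a left Noetherian ring, flatness of $E^0({}_RR)$ implies flatness of $E^0(R_R)$. Miyachi [Mi, Theorem 4.1] proved $(1)\Leftrightarrow(4)$ for left Noetherian, right coherent algebras that are projective over a commutative base ring. Enochs and Huang [EH] proved the equivalence of the degree zero parts of (1), (2), (5) and their opposites.

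The only earlier proof of the whole of Theorem A that I know is Huang's. Later work, such as [WLWH] and [H3], quotes his results. His proof has five parts.

- **(a)** $(1)\Rightarrow(2)$ uses the direct limit theorem, proved by transfinite induction [H, §3].
- **(b)** $(2)\Rightarrow(3)$ uses a construction of coresolutions from [H2].
- **(c)** $(1)\Rightarrow(5)^{\mathrm{op}}\Rightarrow(6)^{\mathrm{op}}$ uses a duality theorem from [EH], products of flat precovers, and a construction of resolutions from [H2].
- **(d)** $(7)^{\mathrm{op}}\Rightarrow(4)$ uses double character modules.
- **(e)** $(1)\Leftrightarrow(1)^{\mathrm{op}}$ is Auslander's theorem, quoted without proof.

Parts (a)–(d) show that (1)–(4) and $(5)^{\mathrm{op}}$–$(7)^{\mathrm{op}}$ are equivalent. Part (e) is needed to connect these seven conditions with the other seven.

### What is new

We show that $(7)\Rightarrow(4)$ holds *without changing sides, over any ring*. The proof is a short induction with one pushout (Lemma 3). This puts all fourteen conditions on one cycle, so **Lemma 3 replaces all of (a), (b), (d) and (e)**.

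Only part (c) remains. Lemmas 1 and 2 prove it directly, following the ideas of [H, 4.4–4.6] but without the results quoted there. The proof of Theorem A uses only the standard facts in Section 2.

As a by-product, $(1)\Rightarrow(1)^{\mathrm{op}}$ holds when $R$ is only left Noetherian.

Theorem B needs one further implication. We obtain it in Section 4 from Kanda's description of Bass numbers [K], and we prove the part of that description that we use.

## 2. Standard facts

**Dimensions.** For an exact sequence $0\to A\to B\to C\to0$, the long exact sequences of Tor and Ext give

$$
\begin{aligned}
\operatorname{fd}C&\le\max(\operatorname{fd}B,\operatorname{fd}A+1), &\quad \operatorname{fd}A&\le\max(\operatorname{fd}B,\operatorname{fd}C-1),\\
\operatorname{id}A&\le\max(\operatorname{id}B,\operatorname{id}C+1), &\quad \operatorname{id}C&\le\max(\operatorname{id}B,\operatorname{id}A-1).
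\end{aligned}
\tag{D}
$$

**Character modules** (see [EJ, Chapter 3]). The functor $X^+=\operatorname{Hom}_{\mathbb Z}(X,\mathbb Q/\mathbb Z)$ is exact, $X$ embeds in $X^{++}$, and $\operatorname{id}X^+=\operatorname{fd}X$. If $R$ is left Noetherian, then direct sums of injective left modules are injective, and $J^+$ is flat for every injective left module $J$.

**Flat covers.** A flat cover is a map $\pi:F\to N$, with $F$ flat, that has two properties:

- every map from a flat module to $N$ factors through $\pi$;
- every endomorphism $\theta$ of $F$ with $\pi\theta=\pi$ is invertible.

Flat covers are surjective. Their existence [BEE] is presupposed by conditions (5)–(7). The resolution $F_\bullet(N)$ is obtained by taking flat covers of successive kernels.

An augmented complex $X_\bullet\to N\to0$ with all $X_i$ flat is a *proper flat resolution* if applying $\operatorname{Hom}(G,-)$ gives an exact complex for every flat $G$. The resolution $F_\bullet(N)$ is proper, and has the usual minimality property:

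> **(S)** If $N$ is a direct summand of a module $N'$ with a proper flat resolution $X_\bullet$, then $F_i(N)$ is a direct summand of $X_i$ for every $i$.

Indeed, by properness the inclusion and the projection lift to chain maps $F_\bullet(N)\to X_\bullet\to F_\bullet(N)$. Any lift of an automorphism to a flat cover is invertible, as one sees by composing it on either side with a lift of the inverse. By induction on the degree, the composite chain map is therefore invertible.

## 3. Proof of Theorem A

Over any ring,

$$(4)\Leftrightarrow(3)\Rightarrow(2)\Rightarrow(1)\qquad\text{and}\qquad(7)\Leftrightarrow(6)\Rightarrow(5).\tag{$*$}$$

For $(4)\Rightarrow(3)$, put $M'=E^0(M)/M$. Then $\operatorname{fd}M'\le\operatorname{fd}M+1$ by (4) and (D), and $E^{i+1}(M)=E^i(M')$. Now induct on $i$. The same argument with the kernel of $F_0(N)\to N$ gives $(7)\Rightarrow(6)$. The other implications in $(*)$ are specializations.

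**Lemma 1.** *If $R$ is left Noetherian, then $(1)\Rightarrow(5)^{\mathrm{op}}$.*

*Proof.* Let $I$ be an injective right module, and choose a surjection $P\to I^+$ with $P$ a free left module. The embedding $I\to I^{++}\to P^+$ splits.

A direct sum of copies of $E^\bullet({}_RR)$ is an injective resolution $J^\bullet$ of $P$ with $\operatorname{fd}J^i\le i$. So $(J^\bullet)^+$ is a flat resolution of $P^+$ with $\operatorname{id}(J^i)^+\le i$. It is proper, because $\operatorname{Hom}(G,X^+)\cong(G\otimes_RX)^+$ is exact in $X$ for every flat right module $G$. By (S), $\operatorname{id}F_i(I)\le i$. ∎

**Lemma 2.** *Over any ring, $(5)\Rightarrow(6)$.*

*Proof.* We may assume that $s=\operatorname{id}N$ is finite, and we induct on $s$. The case $s=0$ is (5). For $s>0$, choose an exact sequence $0\to N\to I\to N'\to0$ with $I$ injective and $\operatorname{id}N'\le s-1$. Lift $I\to N'$ to a chain map $\varphi:F_\bullet(I)\to F_\bullet(N')$ and form the shifted mapping cone

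$$C_i=F_i(I)\oplus F_{i+1}(N')\quad(i\ge-1),\qquad d(x,y)=(dx,\ \varphi x-dy),$$

where $F_{-1}(I)=0$. Each $C_i$ is flat. By (5) and induction, $\operatorname{id}C_i\le s+i$ for all $i\ge-1$.

Let $G$ be flat and put $H_i=H_i\operatorname{Hom}(G,C_\bullet)$. Both resolutions are proper. So the long exact sequence of the cone gives $H_i=0$ for $i>0$, together with an exact sequence

$$0\to H_0\to\operatorname{Hom}(G,I)\to\operatorname{Hom}(G,N')\to H_{-1}\to0.$$

Hence $H_0=\operatorname{Hom}(G,N)$, naturally in $G$. Taking $G=R$ shows that $H_0(C_\bullet)=N$ and that $C_0\to C_{-1}$ is surjective. By (D), the kernel $Z$ of this surjection is flat and $\operatorname{id}Z\le s$.

Since $\operatorname{Hom}(G,Z)$ is the group of $0$-cycles of $\operatorname{Hom}(G,C_\bullet)$, the complex

$$\cdots\to C_2\to C_1\to Z\to N\to0$$

is a proper flat resolution. By (S), $\operatorname{id}F_i(N)\le s+i$. ∎

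Condition (7) says that a map from a flat module to a module of injective dimension at most $b$ factors through a module with both properties. Condition (4) says the same of a map from a module of flat dimension at most $a$ to an injective module. These are the cases $a=0$ and $b=0$ of one statement, which can be proved by induction on $a$.

**Lemma 3 (factorization).** *Let $R$ be any ring satisfying (7), and let $a,b\ge0$. Every map $f:M\to N$ with $\operatorname{fd}M\le a$ and $\operatorname{id}N\le b$ factors through a module $W$ with*

$$\operatorname{fd}W\le a\qquad\text{and}\qquad\operatorname{id}W\le b.$$

*In particular, $(7)\Rightarrow(4)$.*

*Proof.* We induct on $a$, for all $b$ at once. Let $\pi:F\to N$ be the flat cover and $K$ its kernel. By (7) and (D), $\operatorname{id}F\le b$ and $\operatorname{id}K\le b+1$. If $a=0$, take $W=F$.

Let $a>0$. Write $M=P/L$ with $P$ projective, so that $\operatorname{fd}L\le a-1$. Lift $f$ to $g:P\to F$. Then $g(L)\subseteq K$. Apply the induction hypothesis twice.

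- The restriction of $g$ to $L$ factors as $L\xrightarrow{u}V\xrightarrow{v}K$, with $\operatorname{fd}V\le a-1$ and $\operatorname{id}V\le b+1$.
- The inclusion $V\to E^0(V)$ factors through an injective module $J$ with $\operatorname{fd}J\le a-1$. This gives a monomorphism $j:V\to J$.

Define $W$ by the exact sequence

$$0\to V\xrightarrow{(v,j)}F\oplus J\to W\to0.$$

By (D), $\operatorname{fd}W\le a$ and $\operatorname{id}W\le b$.

Since $J$ is injective, $ju:L\to J$ extends to a map $h:P\to J$. The map $(g,h):P\to F\oplus J$ restricts to $(v,j)u$ on $L$, so it induces a map $M\to W$. The map $F\oplus J\to N$ given by $(x,y)\mapsto\pi x$ kills the image of $V$, so it induces a map $W\to N$. The composite $M\to W\to N$ is $f$, because $g$ lifts $f$. This completes the induction.

To deduce (4), let $\operatorname{fd}M=a<\infty$ and apply the case $b=0$ to $M\to E^0(M)$. Then $M$ embeds in an injective module $W$ with $\operatorname{fd}W\le a$, and $E^0(M)$ is a direct summand of $W$. ∎

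**Proof of Theorem A.** Apply Lemma 1 to $R$, and apply Lemmas 2 and 3 and $(*)$ to $R^{\mathrm{op}}$. Using only that $R$ is left Noetherian, we get

$$(1)\Rightarrow(5)^{\mathrm{op}}\Rightarrow(6)^{\mathrm{op}}\Rightarrow(7)^{\mathrm{op}}\Rightarrow(4)^{\mathrm{op}}\Rightarrow(3)^{\mathrm{op}}\Rightarrow(2)^{\mathrm{op}}\Rightarrow(1)^{\mathrm{op}}.$$

Since $R$ is also right Noetherian, the same chain holds with the sides exchanged:

$$(1)^{\mathrm{op}}\Rightarrow(5)\Rightarrow(6)\Rightarrow(7)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1).$$

The two chains form a cycle through all fourteen conditions. ∎

## 4. The one-sided refinement

This section is not needed for Theorem A. Let $R$ be left Noetherian. By $(*)$ and Lemmas 1 and 2, the only part of Theorem B still to be proved is $(1)\Rightarrow(3)$.

We use two classical facts. Every injective left $R$-module is a direct sum of indecomposable injectives [Ma]. Every flat module is a direct limit of finitely generated free modules [L].

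Let $Q$ be an indecomposable injective module. It is the injective envelope of each of its nonzero submodules. So its nonzero finitely generated submodules $L$ form a directed set under reverse inclusion. Following Kanda [K], who builds on Gabriel and Oberst [GO], put

$$T_Q^i(M)=\varinjlim_L\operatorname{Ext}^i_R(L,M).$$

These functors have long exact sequences, since direct limits are exact. They commute with direct limits in $M$, since each $L$ has a resolution by finitely generated free modules.

**Lemma 4** (cf. [K]). *$T_Q^i(M)\ne0$ if and only if $Q$ is isomorphic to a direct summand of $E^i(M)$.*

*Proof.* The groups $T_Q^i(M)$ are the cohomology of the complex $\varinjlim_L\operatorname{Hom}(L,E^\bullet(M))$. A map $h:L\to E^i(M)$ represents a nonzero element of this complex exactly when it is injective.

The kernel of $d:E^i(M)\to E^{i+1}(M)$ is essential, so $dh$ is never injective. Hence the complex has zero differential. Therefore $T_Q^i(M)\ne0$ exactly when some $L$ embeds in $E^i(M)$, that is, when $Q=E^0(L)$ is a summand of $E^i(M)$. ∎

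**Proof of Theorem B.** Assume (1). Let $\operatorname{fd}M=a<\infty$, and choose a flat resolution

$$0\to G_a\to\cdots\to G_0\to M\to0.$$

Let $Q$ be an indecomposable summand of $E^i(M)$, so that $T_Q^i(M)\ne0$. Then $T_Q^{i+j}(G_j)\ne0$ for some $0\le j\le a$. Otherwise the connecting maps would embed $T_Q^i(M)$ in $T_Q^{i+a}(G_a)=0$.

Since $G_j$ is a direct limit of finitely generated free modules, $T_Q^{i+j}(R)\ne0$. So $Q$ is a summand of $E^{i+j}({}_RR)$, and (1) gives $\operatorname{fd}Q\le i+j\le i+a$. As $E^i(M)$ is a direct sum of such modules $Q$, condition (3) follows. ∎

The direct limit theorem, which we have not used, also follows at once.

**Corollary** (Huang [H, Theorem 1.1]). *Let $R$ be left Noetherian and let $M=\varinjlim M_\lambda$ over a directed set. If $\operatorname{fd}E^n(M_\lambda)\le k$ for all $\lambda$, then $\operatorname{fd}E^n(M)\le k$.*

*Proof.* We have $T_Q^n(M)=\varinjlim T_Q^n(M_\lambda)$ for every $Q$. By Lemma 4, each indecomposable summand of $E^n(M)$ is a summand of some $E^n(M_\lambda)$, and so has flat dimension at most $k$. ∎
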